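# Strict separation fails for the three-dimensional multi-component Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth, strictly positive solutions of the three-dimensional Cahn–Hilliard system with logarithmic potential in which one concentration reaches zero in finite time. The examples exist for every number $N\ge3$ of components, every smooth bounded domain, every temperature and every smooth interaction energy, with suitable constant symmetric mobility matrices. For ternary mixtures they exist for an open set of coefficients. They also give counterexamples for the associated Navier–Stokes–Cahn–Hilliard systems. The binary case is not decided.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, and set
$$\Sigma=\Big\{u\in\mathbb R^N: u_i>0,\ \sum u_i=1\Big\},\qquad E=\Big\{a\in\mathbb R^N:\sum a_i=0\Big\}.$$
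The Cahn–Hilliard system with logarithmic (Flory–Huggins) potential [EL] is
$$\partial_tu=L\Delta\mu,\qquad \mu=-\Gamma\Delta u+\theta\log u+\nabla\Psi(u),\qquad \partial_nu=\partial_n\mu=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Here $\theta>0$, the logarithm acts componentwise, and $\Psi\in C^\infty(\mathbb R^N)$ is usually quadratic. The constant symmetric matrices $L,\Gamma$ are *admissible* if both are positive definite on $E$ and $L(1,\dots,1)^T=0$. The case $N=2$ is the scalar Cahn–Hilliard equation.

The *strict separation property* asserts that, for each $\tau>0$, all concentrations are bounded away from zero on $\Omega\times[\tau,\infty)$. It removes the singularity of the potential and is the standard route to higher regularity.

### Known results

* In two dimensions, separation for $N=2$ is due to Miranville and Zelik [MZ]. See [GGM, GGG, GP] for other proofs and more general potentials. He and Wu [HW] proved it for a Navier–Stokes–Cahn–Hilliard system with chemotaxis, noting that their key estimate is restricted to two dimensions.
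* In three dimensions, for $N=2$, separation holds for large times [AW] and for sufficiently strong power singularities [MZ, LP].
* For general $N$ and scalar $\Gamma$, Gal, Grasselli, Poiatti and Shomberg [GGPS] proved separation in dimension at most two, and for large times in dimension three.
* Separation in three dimensions holds for several related models: the nonlocal equation [P], multi-component conserved Allen–Cahn systems [GrP], and a relaxed Cahn–Hilliard equation [CGM, CGGGR].

To my knowledge, the question for (1.1) in three dimensions was open for every $N$, and no solution losing separation was known.

### The result

Give $E$ the inner product $\langle a,b\rangle=a\cdot\Gamma b$. For $\xi\in\mathbb R^N$, define $\xi^\sharp\in E$ by $\langle\xi^\sharp,a\rangle=\xi\cdot a$ for all $a\in E$. Then $M=L\Gamma|_E$ is self-adjoint and positive definite, and $L\xi=M\xi^\sharp$.

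Let $e_1$ be the unit vector in the direction of $(1,0,\dots,0)^\sharp$. We assume that for some unit vector $e_2\perp e_1$ and some $\nu>0$,
$$Me_1=\nu(e_1+\sigma e_2),\qquad Me_2=\nu\big(\sigma e_1+(\kappa+\sigma^2)e_2\big). \tag{1.2}$$
For $N=3$ this is no restriction. It defines a ratio of diffusivities $\kappa$ and a cross-diffusion coefficient $\sigma$.

**Theorem 1.** *There are a compact interval $I\subset(0,1)$ of positive length and $\sigma_0>0$ with the following property. Let $N\ge3$, and let $L,\Gamma$ be admissible and satisfy (1.2) with $\kappa\in I$ and $0<|\sigma|<\sigma_0$. Let $\Omega$, $\theta$, $\Psi$, $x_0\in\Omega$ and $\bar u\in\Sigma$ be arbitrary.*

*Then, for every sufficiently small $T>0$, (1.1) has a solution*
$$u\in C(\overline\Omega\times[0,T])\cap C^\infty(\overline\Omega\times[0,T);\Sigma)$$
*such that, on $\overline\Omega\times[0,T]$ and for some $c,C>0$,*
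$$c\big(|x-x_0|^2+\sqrt{T-t}\big)\le u_1(x,t)\le C\big(|x-x_0|^2+\sqrt{T-t}\big),\qquad u_2,\dots,u_N\ge c. \tag{1.3}$$
*The initial datum equals $\bar u$ outside a ball around $x_0$, which can be made arbitrarily small by decreasing $T$. If $\Omega$ is a ball centred at $x_0$, then $u$ can be taken radial.*

In particular $u_1(x_0,T)=0$, and $\partial_tu$ is unbounded. In the setting of [EL, GGPS] weak solutions are unique, so $u$ is the restriction of the global weak solution with this datum.

**Corollary 2.** *In three dimensions, strict separation fails for some smooth, strictly positive initial datum in each of the following cases.*

1. *For every $N\ge3$ and every admissible $\Gamma$, including $\Gamma=\mathrm{Id}$, with a suitable admissible $L$.*
2. *For $N=3$ and a nonempty open set of admissible pairs $(L,\Gamma)$. This set contains pairs with equal mobilities, $L_{ij}=\delta_{ij}-\frac13$, and positive diagonal $\Gamma$.*
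3. *For the same coefficients, in a ball, for the system*
$$\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v-\operatorname{div}(2\eta(u)D\mathbf v)+\nabla\pi=\sum_i\mu_i\nabla u_i,\quad \operatorname{div}\mathbf v=0,\quad \partial_tu+\mathbf v\cdot\nabla u=L\Delta\mu$$
*with the no-slip condition for $\mathbf v$.*

*Proof.* (1) Every positive definite self-adjoint $M$ arises from the admissible matrix $L\xi=M\xi^\sharp$.

(2) Take $e_2$ parallel to $(0,1,-1)$. Then $\kappa$ and $\sigma$ depend continuously on $(L,\Gamma)$. Take equal mobilities and $\Gamma=\operatorname{diag}(\gamma,1+\iota,1-\iota)$. At $\iota=0$ we have $\sigma=0$ and $\kappa=3/(2\gamma+1)$, which we choose in the interior of $I$. The vector $Me_1$ is always parallel to $(2,-1,-1)$, so $\sigma\neq0$ for small $\iota\ne0$.

(3) For radial $u$ the force $\sum\mu_i\nabla u_i$ is a gradient, so we can take $\mathbf v=0$. ∎

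The theorem does not settle $N=2$. However, take $N=3$, $\Gamma=\mathrm{Id}$, $\sigma=0$ and $\Psi$ symmetric in $u_2,u_3$. Then the solutions with $u_2=u_3$ are those of a binary equation. So any proof of binary separation must break down under arbitrarily weak cross-diffusion.

### Method

Write $d(x,t)=(|x|^4+|t|)^{1/4}$. The main step is an exact solution of the leading-order system.

**Theorem 3.** *There are $I$ and $\sigma_0$ as above such that, for $\kappa\in I$ and $0<|\sigma|<\sigma_0$, there exist $\delta>0$ and a smooth radial solution of*
$$\partial_t\begin{pmatrix}v\\ z\end{pmatrix}=\begin{pmatrix}1&\sigma\\ \sigma&\kappa+\sigma^2\end{pmatrix}\Delta\begin{pmatrix}-\Delta v+\delta\log v\\ -\Delta z\end{pmatrix}\quad\text{on }\mathbb R^3\times(-\infty,0). \tag{1.4}$$
*It is continuous up to $t=0$ and satisfies*
$$v=|t|^{1/2}f(|x|/|t|^{1/4}),\qquad cd^2\le v\le Cd^2,\qquad |z|\le Cd^2(1+|\log d|).$$

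The idea is as follows. For small $\delta$ the logarithm acts like the constraint $v\ge0$, and the constrained equation has a self-similar evaporating droplet. Through cross-diffusion, the droplet creates a term $-\sigma^2\lambda\log|x|$ in the potential that drives $v$. If $\lambda>0$, this can cancel the entropic barrier $\delta\log v\approx2\delta\log|x|$. The biharmonic heat kernel changes sign, and this makes $\lambda>0$ possible.

Sections 2 and 3 prove Theorem 3. Section 4 transfers the singularity to (1.1), using a Lyapunov–Perron argument and inner–outer gluing in the spirit of [DPW]. Galaktionov [G] studied the effect of the kernel's oscillation on the biharmonic heat equation in regions $|x|<R|t|^{1/4}$, and his work motivated Section 2.

## 2. The limiting droplet

For radial functions on $\mathbb R^3$, put
$$\Lambda f=\tfrac14(rf'-2f)=\tfrac14r^3(f/r^2)'.$$
For $t<0$ and $r=|x|/|t|^{1/4}$ we have $\partial_t(|t|^{1/2}f(r))=|t|^{-1/2}\Lambda f$. Also,
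$$4(r\Lambda f)''=r^2(\Delta f)'. \tag{2.1}$$

Let $\bar q$ solve
$$4\bar q'''+r\bar q=0,\qquad \bar q(0)=\bar q''(0)=0,\quad \bar q'(0)=-\tfrac12.$$
As long as $\bar q<0$, the function $\bar q''$ is positive and increasing. Hence $\bar q$ has a first positive zero $R$, and $\bar q'(R)>0$, $\bar q''(R)>0$. Set
$$q_*=\bar q\,\mathbf 1_{[0,R]},\qquad G_*(r)=\int_0^rsq_*(s)\,ds\le0 .$$

The kernel $k_\kappa(r)=\frac1\pi\int_0^\infty e^{-\kappa\xi^4}\cos(r\xi)\,d\xi$ is an even Schwartz function. It satisfies $4\kappa k_\kappa'''=rk_\kappa$ and $\int_0^\infty k_\kappa=\frac12$. Define
$$\lambda_*(\kappa)=\frac2\kappa\int_0^\infty rq_*k_\kappa\,dr .$$

**Lemma 4.** *We have $\lambda_*>0$ on some compact interval $I\subset(0,1)$ of positive length.*

*Proof.* Substitute $r\bar q=-4\bar q'''$ and integrate by parts three times. This gives
$$(1-\kappa)\lambda_*(\kappa)=8\big(\bar q''(R)k_\kappa(R)-\bar q'(R)k_\kappa'(R)\big).$$

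The function $k_1$ changes sign on every half-line $[x_1,\infty)$ with $x_1>0$. Indeed, if $\pm k_1\ge0$ there, integrating $4k_1'''=rk_1$ three times from infinity gives $\pm k_1\le0$. Then $k_1\equiv0$ by ODE uniqueness, which is false.

So $k_1$ has a positive local maximum at some $x_*>R$. For $\kappa=(R/x_*)^4<1$ we get $k_\kappa(R)>0$ and $k_\kappa'(R)=0$. Thus $\lambda_*(\kappa)>0$, and the claim follows by continuity. ∎

For $b\in\mathbb R$ and a continuous $G$ with $G=O(r^2)$ at $0$, let
$$m_{G,b}(r)=b-\int_0^rG(s)s^{-2}\,ds .$$
Let $f^0_{G,b}$ be the regular radial solution of $\Delta f^0=m_{G,b}$ with $f^0(0)=1$. Changing $b$ adds a multiple of $r^2$. Hence $q_G=r\Lambda f^0_{G,b}$ does not depend on $b$, and by (2.1),
$$4q_G''=-G,\qquad q_G(0)=0,\quad q_G'(0)=-\tfrac12 . \tag{2.2}$$

The function $q_{G_*}$ is convex, equals $\bar q$ on $[0,R]$, and is positive beyond $R$. So $f^0_{G_*,b}/r^2$ has its minimum at $R$. Choose $b_*$ so that this minimum is zero. Then $m_{G_*,b_*}(R)=4\bar q'(R)/R^2>0$, and $m_{G_*,b_*}$ is increasing and bounded. Fix $R_0\in(0,R)$ and $c_0>0$ with
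$$m_{G_*,b_*}\ge4c_0\quad\text{on }[R_0,\infty),$$
and put $R_1=R+1$.

## 3. The self-similar solution

In this section $\kappa\in I$, $\varepsilon=\sigma^2$, and $\|\cdot\|$ is the norm of $L^2((0,\infty),dr)$. Define
$$\mathsf B(q,p)=r\Big[q+\frac\varepsilon\kappa(q-p)\Big],\qquad \mathsf D(q,p)=4\kappa p'''+r(p-q).$$

**Proposition 5.** *For all sufficiently small $\varepsilon>0$, uniformly in $\kappa\in I$, there exist $\delta,\lambda>0$, a positive radial $f\in C^2(\mathbb R^3)$ and a bounded $p\in C^3[0,\infty)$ with the following properties. The ratio $f/r^2$ has a positive limit at infinity. With $q=r\Lambda f$, for $r>0$,*
$$\big(r^2(-\Delta f+\delta\log f)'\big)'=\mathsf B(q,p),\qquad \mathsf D(q,p)=-\kappa\lambda,\qquad p(0)=p''(0)=0. \tag{3.1}$$

*Proof of Theorem 3 from Proposition 5.* By (3.1), $p=p'(0)r-\frac\lambda{24}r^3+O(r^5)$ at $0$. Define
$$g(r)=-2p'(0)+4r^2\int_0^r\Big(p(s)-p'(0)s+\frac\lambda{24}s^3\Big)s^{-4}\,ds .$$
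Then $r\Lambda g=p+\frac\lambda{24}r^3$, and $g/r^2-\frac\lambda6\log r$ has a finite limit at infinity. By (2.1), $r^2(\Delta g)'=4p''+\lambda r$. So (3.1) gives
$$\Lambda g-\tfrac\lambda{24}r^2+\kappa\Delta^2g=\Lambda f,\qquad \Lambda f=\Delta(-\Delta f+\delta\log f)-\varepsilon\Delta^2g .$$

The functions $\Delta f$ and $\Delta g$ are bounded near the origin, so these equations hold in distributions on $\mathbb R^3$. Elliptic regularity makes $f$ and $g$ smooth. With $r=|x|/|t|^{1/4}$, set
$$v=|t|^{1/2}f(r),\qquad z=\sigma\Big(|t|^{1/2}g(r)+\frac\lambda{24}|x|^2\log|t|\Big).$$
Then
$$v_t=\Delta(-\Delta v+\delta\log v)-\sigma\Delta^2z,\qquad z_t=\sigma v_t-\kappa\Delta^2z,$$
which is (1.4). The bounds and the continuity at $t=0$ follow from the behaviour of $f$ and $g$ at infinity. ∎

We prove Proposition 5 by a fixed point argument. In the rest of this section, $c,C>0$ depend only on $I$, and $\Pi$ denotes any bound of the form $C\varepsilon^{-C}$. We first fix a small $\eta\in(0,1)$ and then take $\varepsilon$ small.

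### 3.1. The convex set

Let $K=R_1^{1/3}$. Let $\mathcal C$ be the set of $(G,\delta,\lambda)\in C[0,\infty)\times\mathbb R^2$ such that, with $H=G-2\delta r$,
$$|G-G_*|\le\eta r^2e^{Kr}\quad\text{on }[0,R_1], \tag{3.2}$$
$$\|H'-G_*'\|\le\sqrt\eta, \tag{3.3}$$
$$|\lambda-\lambda_*|\le\lambda_*/2,\qquad \varepsilon\lambda_*/8\le\delta\le\varepsilon\lambda_* . \tag{3.4}$$
This set is convex, and compact for locally uniform convergence. It is nonempty, since we may take $G=G_*+2\delta(r-1)_+$. On $\mathcal C$ we have $|H-G_*|\le\sqrt{\eta r}$, and hence $|H|\le C\sqrt r$.

For small $\eta$, (3.2) and Section 2 give three facts.

* The function $q_G$ has exactly one zero $R_G$ in $(0,R_1]$. It lies in $(R_0,R_1)$, and $q_G$ changes from negative to positive there.
* The function $f^0_{G,b_*+c_0}$ is positive on $[0,R_1]$ and has positive derivative at $R_1$.
* The function $f^0_{G,b_*-c_0}$ has a first zero in $(0,R_G)$, and this zero is simple.

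Let $\phi=1+r^2$, $|b-b_*|\le c_0$ and $\hat m=m_{G,b}+\delta\log\phi$. Use (3.2) on $[0,1]$, and use $(m_{G,b}+2\delta\log r)'=-H/r^2$ on $[1,\infty)$. This gives $|\hat m-m_{G_*,b}|\le C(\sqrt\eta+\varepsilon)$. Thus, for a constant $C_1$,
$$|\hat m|\le C_1\ \text{ on }[0,\infty),\qquad \hat m\ge2c_0\ \text{ on }[R_0,\infty). \tag{3.5}$$
Set $a_-=e^{-(C_1+1)/\delta}$ and $a_+=e^{-c_0/\delta}$.

### 3.2. The nonlinear elliptic problem

**Lemma 6.** *For each $(G,\delta,\lambda)\in\mathcal C$ there is exactly one $b\in[b_*-c_0,b_*+c_0]$ for which the radial solution of*
$$\Delta f=\delta\log f+m_{G,b},\qquad f(0)=1,\quad f'(0)=0 \tag{3.6}$$
*is global and satisfies*
$$f\ge a_-\phi\ \text{ on }[0,\infty),\qquad f\le a_+\phi\ \text{ on }[R_1,\infty). \tag{3.7}$$
*The map $\mathcal C\to C^2_{\rm loc}$ given by this solution is continuous. With $q=r\Lambda f$ and $F=f/r^2$, the following hold.*

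**(a)** *$\sup_{[0,R_1]}|q-\min(q_G,0)|\to0$ as $\varepsilon\to0$, uniformly on $\mathcal C$ and in $\kappa$.*

**(b)** *$|q|\le e^{-c/\varepsilon}r^3$ for $r\ge R_1$.*

**(c)** *There is $F_\infty\in[a_-,a_+]$ such that*
$$|F/F_\infty-1|+|rF'/F_\infty|\le C\varepsilon^{-1}r^{-1/2}\quad\text{for }r\ge r_1:=\varepsilon^{-4}.$$

*Proof.* **Shooting.** Write (3.6) as $\Delta f=\delta\log(f/\phi)+\hat m$, and let $w=f-a_+\phi$. By (3.5):

(i) $\Delta(f-a_-\phi)<0$ wherever $0<f\le a_-\phi$;

(ii) $\Delta w\ge c_0/2$ wherever $r\ge R_0$ and $w\ge0$.

Call $b$ *low* if $f$ meets $a_-\phi$. By (i) the first meeting is transversal, so the low parameters form an open set. If $b$ is not low, then $f$ is global.

Call $b$ *high* if, for some $r>R_0$, we have $f>a_-\phi$ on $[0,r]$, $w(r)>0$ and $w'(r)>0$. This is also an open condition. By (ii), $w$ then stays positive, so a high parameter is not low.

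Now consider any sequence of data with $\varepsilon\to0$ and with $b$ not low. On $[0,R_1]$ we have $-C\le\Delta f\le C+\delta f$, so $f$ is bounded in $C^2[0,R_1]$. Along a subsequence, $b$ converges, $G$ and $m_{G,b}$ converge uniformly on $[0,R_1]$, and $f\to\bar f\ge0$ in $C^1[0,R_1]$. Up to its first zero, $\bar f$ equals $f^0_{G,b}$, where $G,b$ now denote the limits.

A nonnegative $C^1$ function has no simple interior zero. Hence $b_*-c_0$ is low for small $\varepsilon$. By continuous dependence, $b_*+c_0$ is high for small $\varepsilon$. So some intermediate $b$ is neither low nor high. For this $b$, the positive part $w_+$ is nonincreasing on $[R_0,\infty)$.

Apply the compactness argument to such parameters. The limit $\bar f$ is nonincreasing on $[R_0,R_1]$. If it were positive on $[0,R_G]$, it would increase beyond $R_G$, because $q_G>0$ there. So its first zero lies in $(0,R_G]$. This is a double zero, so $q_G$ vanishes there, and the zero is $R_G$. By monotonicity $\bar f=0$ on $[R_G,R_1]$. This proves (a).

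Suppose $w(R_1)>0$ along such a sequence. Then (ii) holds on all of $[R_0,R_1]$, which contradicts $w'\to0$ on $[R_G,R_1]$. Thus $w(R_1)\le0$ for small $\varepsilon$, and (3.7) follows.

**Uniqueness and continuity.** Suppose that $b<b'$ both satisfy (3.7). The difference $D$ of the corresponding solutions has $D>0$ and $D'>0$ for $r>0$. On $[R_1,\infty)$,
$$\Delta D\ge\frac{\delta D}{a_+\phi}\ge\frac{20D}{r^2}.$$
So $D$ grows at least like $r^4$, contradicting (3.7). Continuity follows from uniqueness, because (3.6) and (3.7) pass to limits.

**The far field.** Put $s=\log r$. For $r\ge R_1$ we have $a_-\le F\le2a_+$ and
$$F_{ss}+5F_s=\beta(F)+J,\qquad \beta(F)=\delta\log F-6F,\qquad J=m_{G,b}+2\delta s. \tag{3.8}$$
The right side is bounded by $C$. Every $s$-interval of length $\sqrt{a_+}$ contains a point where $|F_s|\le2\sqrt{a_+}$. Integrating (3.8) from that point gives $|F_s|\le C\sqrt{a_+}$. Since $q=r^3F_s/4$, this proves (b).

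Next, $|J_s|=|H|/r\le Ce^{-s/2}$, and $J_\infty=\lim J$ lies in $[2c_0,C_1]$. On $(0,2a_+]$ we have $\beta'(F)\ge\delta/(2F)$. Let $F_\infty\in[a_-,a_+]$ solve $\beta(F_\infty)=-J_\infty$. For $s\ge s_0=3\log(1/\varepsilon)$, define
$$Z_1=C_2F_\infty\delta^{-1}e^{-s/2},\qquad Z_2=2a_+e^{-(s-s_0)/\varepsilon^2}.$$
For fixed $C_2$ and small $\varepsilon$ we have $Z_1\le F_\infty$.

We claim that $|F-F_\infty|\le Z_1+Z_2$. Otherwise, for some $\iota>0$, the function $|F-F_\infty|-Z_1-Z_2-\iota s$ has a positive maximum at a point $s>s_0$. At that point, (3.8) gives
$$|\beta(F)-\beta(F_\infty)|\le Ce^{-s/2}+\varepsilon^{-4}Z_2+5\iota .$$
The lower bound on $\beta'$ gives
$$|\beta(F)-\beta(F_\infty)|\ge\frac{\delta}{4F_\infty}Z_1+\frac\delta{4a_+}(Z_2+\iota s).$$
These are incompatible when $C_2$ is large and $\varepsilon$ is small. The claim follows.

Since $F_\infty\ge e^{-C/\varepsilon}$, we have $Z_2\le Z_1$ for $s\ge s_0+1$. This gives the bound on $F$ in (c). On that half-line, $Y=F_s$ satisfies $|Y|\le1$ and
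$$Y_{ss}+5Y_s-\beta'(F)Y=J_s,\qquad \beta'(F)\ge\frac{\delta}{4F_\infty}.$$
The same maximum argument gives $|Y|\le Z_1+e^{-(s-s_0-1)/\varepsilon^2}$. This is at most $2Z_1$ for $r\ge r_1$, which completes (c). ∎

Let $V=\delta/f$. Applying (2.1) to (3.6) gives
$$4(-q''+Vq)=H. \tag{3.9}$$
Define
$$\ell=(\delta/F_\infty)^{1/4},\qquad \tilde V(r)=V(\max(r,r_1)),\qquad a=r^2\tilde V/\ell^4,\qquad \mathsf Ay=4(-y''+\tilde Vy).$$
We have $e^{c/\varepsilon}\le\ell\le e^{C/\varepsilon}$. In particular, $\Pi$ is negligible compared with any positive power of $\ell$.

For $r\ge r_1$ we have $a=F_\infty/F$. So Lemma 6(c) shows that $\tilde V$ is Lipschitz and nonincreasing, and that
$$r^2+\tilde V\ge\ell^2,\qquad a\le2,\qquad |a-1|+r|a'|\le\Pi(1+r)^{-1/2}. \tag{3.10}$$

Fix a smooth cutoff $\chi$, depending only on $r/r_1$, with $\chi=1$ on $[0,r_1]$ and $\chi=0$ beyond $2r_1$. Put
$$S=4(-\partial_r^2+V)(\chi q)=\chi H-8\chi'q'-4\chi''q .$$
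On $[r_1,2r_1]$, Lemma 6(c) gives $|Vq|\le C\sqrt r$. By (3.9), $q,q',q''$ are therefore bounded by $\Pi$ there. Using also (3.3) and Lemma 6(a),(b), we obtain
$$\|(1+r)S'\|\le\Pi,\qquad \|(1+r)^2\chi q\|\le C. \tag{3.11}$$

### 3.3. Linear estimates

Write $H_0^1=H_0^1(0,\infty)$ and
$$\|(y,p)\|_*=\|y'\|+\|p'\|+\|(r+\ell)y\|+\|(r+1)p\| .$$

**Lemma 7.** **(a)** *If $(1+r)j\in L^2$, then $4\kappa p'''+rp=j$ has a solution $p\in H^1_0$ with*
$$\|p'\|+\|(1+r)^2p\|\le C\|(1+r)j\|.$$

**(b)** *If $(1+r)j_1\in L^2$ and $j_2\in L^2$, then the system*
$$\mathsf B(y,p)-(\mathsf Ay)'=j_1,\qquad \mathsf D(y,p)=j_2$$
*has a solution $y,p\in H_0^1$ with*
$$\|(y,p)\|_*\le C\big(\ell^{-1}\|rj_1\|+\|j_2\|\big).$$

*Proof.* Work on $[0,\rho]$. Impose $y(0)=y(\rho)=y'(\rho)=0$, and the same conditions on $p$. The number of boundary conditions equals the order of the system. So an a priori estimate gives uniqueness and hence existence. If the estimate is uniform in $\rho$, a weak limit as $\rho\to\infty$ proves the lemma.

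For a weight $\omega$ with $\omega(0)=0$, integration by parts gives
$$\int\omega pp'''=\frac32\int\omega'p'^2-\frac12\int\omega'''p^2 .$$
It also gives $\|p\|^2\le2\|rp\|\|p'\|$.

For (a), test with $(r+\iota r^3)p$. For a small fixed $\iota>0$, the term $-12\kappa\iota\|p\|^2$ is absorbed by $6\kappa\|p'\|^2+\|rp\|^2$. The estimate follows from the Cauchy–Schwarz inequality.

For (b), test the two equations with $ry$ and $rp$ and add:
$$6\|y'\|^2+6\kappa\|p'\|^2+2\int(\tilde V-r\tilde V')y^2+\int r^2\Big[\Big(1+\frac\varepsilon\kappa\Big)(y^2-yp)+p^2\Big]=\int r(yj_1+pj_2).$$
The bracket is at least $(y^2+p^2)/4$, and $\tilde V'\le0$. By (3.10), the left side is at least $c\|(y,p)\|_*^2$. ∎

### 3.4. The fixed point

Given $(G,\delta,\lambda)\in\mathcal C$, form $q$, $S$ and $\mathsf A$ as above. Let $\Phi(G,\delta,\lambda)$ be the set of all $(\tilde G,\tilde\delta,\tilde\lambda)\in\mathcal C$ for which there are $y,p\in H_0^1$, of norm at most $C_3$, satisfying
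$$\begin{aligned}
\tilde G'&=\mathsf B(\tilde q,p),& \tilde G-2\tilde\delta r&=S+\mathsf Ay,\\
\mathsf D(\tilde q,p)&=-\kappa\lambda,& \kappa\tilde\lambda&=2\int_0^\infty r\tilde qk_\kappa\,dr ,
\end{aligned}\qquad\text{where }\tilde q=\chi q+y. \tag{3.12}$$

These conditions are affine, so $\Phi$ has convex values. Its graph is closed, by the continuity in Lemma 6 and weak compactness in $H^1_0$.

**Lemma 8.** *For a suitable constant $C_3$, the values of $\Phi$ are nonempty.*

*Proof.* Fix $\psi\in C_c^\infty(1,2)$ with integral one, and let $\operatorname{av}(\cdot)$ denote integration against $\ell^{-1}\psi(r/\ell)$. Since $\tilde V\le2\ell^2$ on $[\ell,2\ell]$,
$$|\operatorname{av}(\mathsf Ay)|+\int_0^{2\ell}|\mathsf B(y,p)|\le C\ell^{1/2}\|(y,p)\|_* . \tag{3.13}$$

**Step 1: the response to the droplet.** We first solve $\mathsf D(\chi q,p_0)=-\kappa\lambda$ with $p_0\in H_0^1$. Subtract $-\kappa\lambda r/(1+r^2)$ from the unknown and apply Lemma 7(a) with (3.11). The equation then also bounds the third derivative, and we get
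$$\|p_0\|_{H^1}+\|(1+r)p_0'''\|\le C .$$

Let $(y_1,p_1)$ be given by Lemma 7(b) with $j_1=S'-r\chi q-4\varepsilon p_0'''$ and $j_2=0$. Then $\|(y_1,p_1)\|_*\le\Pi/\ell$. The function $H_1=S+\mathsf Ay_1$ satisfies
$$H_1'=r\chi q+4\varepsilon p_0'''+\mathsf B(y_1,p_1)=\mathsf B(\chi q+y_1,p_0+p_1)-\varepsilon\lambda . \tag{3.14}$$
Since $S=0$ on $[\ell,2\ell]$, (3.13) gives
$$|H_1(0)|\le|\operatorname{av}H_1|+C\int_0^{2\ell}|H_1'|\le C .$$

**Step 2: a far-field solution that corrects the value at $0$.** Let
$$h(x)=\int_x^\infty e^{(x^4-\zeta^4)/16}\,d\zeta=4\int_0^\infty e^{-t}(x^4+16t)^{-3/4}\,dt .$$
Then $h'=x^3h/4-1$, $h(0)>0$, and $|h^{(i)}|\le C(1+x)^{-3-i}$ for $0\le i\le3$. Put
$$h_0=\ell h(r/\ell),\qquad y_0=\frac{r^2h_0}{4\ell^4}.$$
These functions satisfy
$$ry_0=h_0'+1,\qquad \mathsf Ay_0=ah_0-4y_0'',$$
$$\|h_0'\|\le C\ell^{1/2},\qquad \|y_0\|_{H^2}+\|(1+r)y_0'''\|\le C .$$
By (3.10), and since $\log\ell\le C/\varepsilon$,
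$$\|r((a-1)h_0)'\|^2\le\Pi\ell^2\int_0^\infty\frac{dr}{(1+r)(1+r/\ell)^6}\le\Pi\ell^2 .$$

Let $(y_2,p_2)$ be given by Lemma 7(b) with $j_1=((a-1)h_0)'-4y_0'''$ and $j_2=-4\kappa y_0'''$. Then $\|(y_2,p_2)\|_*\le\Pi$ and $\mathsf D(y_0+y_2,y_0+p_2)=0$. The function $H_2=\mathsf A(y_0+y_2)$ satisfies
$$H_2'=h_0'+\mathsf B(y_2,p_2)=\mathsf B(y_0+y_2,y_0+p_2)-1. \tag{3.15}$$
By (3.10) and (3.13), both $|\operatorname{av}(H_2-h_0)|$ and $\int_0^{2\ell}|H_2'-h_0'|$ are at most $\Pi\ell^{1/2}$. Therefore
$$H_2(0)=\ell h(0)+O(\Pi\ell^{1/2})\ge c\ell .$$

**Step 3: combining the two.** Put $\xi=-H_1(0)/H_2(0)$, so that $|\xi|\le C/\ell$. Define
$$y=y_1+\xi(y_0+y_2),\qquad p=p_0+p_1+\xi(y_0+p_2),$$
$$\tilde H=H_1+\xi H_2,\qquad 2\tilde\delta=\varepsilon\lambda+\xi,\qquad \tilde G=\tilde H+2\tilde\delta r .$$
Define $\tilde\lambda$ by the last equation of (3.12). By (3.14) and (3.15), all of (3.12) holds, and $\tilde G(0)=0$. Moreover,
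$$\|y\|_{H^1}\le\Pi/\ell\le\varepsilon,\qquad \|p\|_{H^1}\le C,$$
$$\|\tilde H'-r\chi q\|\le C\varepsilon+\Pi\ell^{-1}+C\ell^{-1/2}\le C\varepsilon .$$
The first line fixes $C_3$.

**Step 4: membership in $\mathcal C$.** Recall that $q_*=\min(q_{G_*},0)$. By (2.2), (3.2) and Lemma 6(a),
$$|q-q_*|\le\frac{\eta}{4K^2}r^2e^{Kr}+o(1)\quad\text{on }[0,R_1],\ \text{ as }\varepsilon\to0. \tag{3.16}$$
On this interval $|\tilde G'-rq|\le C\varepsilon r$. Integrating, and using $K^3=R_1$, we get
$$|\tilde G-G_*|\le\big(\eta/4+o(1)\big)r^2e^{Kr}.$$
This gives (3.2).

By (3.16) and Lemma 6(b),
$$\|\tilde H'-G_*'\|+|\tilde\lambda-\lambda_*|\le C\eta+o(1).$$
For small $\eta$ this gives (3.3) and the first condition in (3.4). Finally, $\tilde\delta=\varepsilon\lambda/2+O(1/\ell)$ gives the second. ∎

*Proof of Proposition 5.* The Kakutani–Fan–Glicksberg theorem [Gl] states that a set-valued self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point, provided it has closed graph and nonempty convex values. So some $(G,\delta,\lambda)$ belongs to $\Phi(G,\delta,\lambda)$.

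For this point, (3.9) and (3.12) give $\mathsf Ay=H-S=\mathsf A((1-\chi)q)$. Hence $D=y-(1-\chi)q$ satisfies $D''=\tilde VD$ and $D(0)=0$, and $D=O(r^3)$ at infinity. We have $\tilde V>0$ everywhere and $\tilde V\ge20/r^2$ for large $r$. So a nonzero $D$ would grow at least like $r^5$. Thus $D=0$ and $\tilde q=q$.

By (3.6), $G=r^2(-\Delta f+\delta\log f)'$. So both differential equations in (3.1) hold. Also $p\in C^3[0,\infty)$ is bounded and $p(0)=0$.

It remains to show $p''(0)=0$. Multiply $\mathsf D(q,p)=-\kappa\lambda$ by $k_\kappa$ and integrate by parts. The derivatives of $p$ grow at most polynomially, so
$$-4\kappa k_\kappa(0)p''(0)=\int_0^\infty rqk_\kappa\,dr-\frac{\kappa\lambda}2=0 .$$
Finally, $f/r^2\to F_\infty>0$ by Lemma 6(c). ∎

## 4. Proof of Theorem 1

Constants may now depend on all the fixed data. Rescale time so that $\nu=1$. Take $x_0=0$ and work on $[-T,0]$.

Write $u=u^\circ+U$, where $u^\circ=(0,\frac1{N-1},\dots,\frac1{N-1})$ and $U\in E$. Then $u_1$ is a positive multiple of $U^1=\langle U,e_1\rangle$. With $\mathcal P=\partial_t+M\Delta^2$, system (1.1) becomes
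$$\mathcal PU=M\Delta\mathcal F(U),\qquad \mathcal F(U)=\vartheta(\log U^1)e_1+\mathcal G(U),\qquad \partial_nU=\partial_n\Delta U=0 . \tag{4.1}$$
Here $\vartheta>0$, and $\mathcal G$ is smooth wherever $u_2,\dots,u_N>0$. Subtracting a constant, we may assume $\mathcal G(0)=0$.

By (1.2) and Theorem 3, $U_*=\frac\vartheta\delta(ve_1+ze_2)$ solves
$$\mathcal PU_*=\vartheta\,\Delta(\log U_*^1)\,Me_1 .$$
Define the operator-valued function $\mathcal V$ by $\mathcal VW=\vartheta(W^1/U_*^1)Me_1$. It is smooth for $t<0$, and
$$|\mathcal V|\le Cd^{-2},\qquad \mathcal V(\rho x,\rho^4t)=\rho^{-2}\mathcal V(x,t).$$

### 4.1. Two linear problems

Put $\|W\|_s=\sup|W|/d^s$. For a family $h=(h_\alpha)_{|\alpha|\le3}$ of measurable $E$-valued functions, put
$$[h]=\sum_{|\alpha|\le2}\|h_\alpha\|_{s-2}+\sum_{|\alpha|=3}\|h_\alpha\|_{s-1}.$$

**Lemma 9.** *There are $s\in(2,5/2)$ and a linear map $h\mapsto W\in C(\mathbb R^3\times[-1,0];E)$ such that $\|W\|_s\le C[h]$ and*
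$$\mathcal PW-\Delta(\mathcal VW)=\sum_{|\alpha|\le3}\partial^\alpha h_\alpha\quad\text{on }\mathbb R^3\times(-1,0). \tag{4.2}$$
*The same holds in the class of radial right-hand sides and radial solutions.*

The initial value is not prescribed. It is chosen in the proof.

*Proof.* The kernel $\mathcal K_t$ of $e^{-tM\Delta^2}$ is a rescaled Schwartz function. Hence
$$\int|\partial^\alpha\mathcal K_t(x')|(\varrho+|x'|)^j\,dx'\le Ct^{-|\alpha|/4}\varrho^j\qquad(0<t\le\varrho^4,\ |\alpha|\le3,\ 0\le j\le3). \tag{4.3}$$
On $[-1,t_1]$ with $t_1<0$, the potential $\mathcal V$ is bounded. So Duhamel's formula solves the initial value problem for (4.2) uniquely in the sup norms with weight $(1+|x|)^{-j}$, for $s-1\le j\le3$.

**Step 1: the rescaled evolution.** Let $X$ be the space of continuous functions that are $o(|x|^3)$ at infinity, with norm $\sup|W|/(1+|x|)^3$. For $\rho\in(0,1)$, define
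$$\mathcal RW_0=W(\rho\,\cdot,-\rho^4),$$
where $W$ solves (4.2) with $h=0$ and $W(\cdot,-1)=W_0$.

The Duhamel term containing $\mathcal V$ is bounded by $C_\rho(1+|x|)\|W_0\|_X$, and so is its gradient. It therefore defines a compact operator on $X$.

Split the free term $\mathcal K_{1-\rho^4}*W_0$ using a compactly supported cutoff equal to one on $|x|\le1/\rho$. The inner part is compact. After dilation, the outer part has norm at most $C\rho^3$, with $C$ independent of $\rho$.

Fix $\rho$ with $C\rho^3<\rho^{5/2}$. Then the spectrum of $\mathcal R$ outside the disc of radius $\rho^{5/2}$ consists of finitely many eigenvalues of finite multiplicity. Choose $s\in(2,5/2)$ so that $\mathcal T=\rho^{-s}\mathcal R$ has no spectrum on the unit circle. Let $Q$ be the finite-rank spectral projection of $\mathcal T$ for the exterior of that circle. Since $C_c^\infty$ is dense in $X$, there is a finite-dimensional subspace $X_0\subset C_c^\infty$ that $Q$ maps isomorphically onto $QX$.

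**Step 2: the initial value.** For a solution of (4.2), put $W_n=\rho^{-ns}W(\rho^n\cdot,-\rho^{4n})$. This rescaling preserves $\mathcal V$ and does not increase $[h]$. Thus
$$W_{n+1}=\mathcal TW_n+\xi_n,\qquad \|\xi_n\|_X\le C[h],$$
where $\xi_n$ depends linearly on $h$. Choose $W_0\in X_0$ with
$$QW_0=-\sum_{n\ge0}(\mathcal T|_{QX})^{-n-1}Q\xi_n .$$
Summing geometric series on $QX$ and on $(1-Q)X$ gives $\sup_n\|W_n\|_X\le C[h]$. Consequently,
$$|W(x,t)|\le C[h]\,|t|^{(s-3)/4}d^3\qquad(-1\le t<0). \tag{4.4}$$

**Step 3: improving the weight.** Fix $t_1<0$, and let $\Theta=\sup_{t\le t_1}|W|/d^s$. This is finite because $W_0$ has compact support. Let $K_0\ge1$.

If $|x|\le K_0|t|^{1/4}$, then (4.4) gives $|W|\le C_{K_0}[h]d^s$.

Otherwise, apply Duhamel's formula from the time $t_0=-\min(1,|x|^4/K_0^4)\le t$, and use (4.3) with $\varrho=|x|$. There are three terms.

* The free term is at most $C_{K_0}[h]|x|^s$. This follows from (4.4) if $t_0>-1$, and from $|W_0|\le C[h]$ if $t_0=-1$.
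* The source term is at most $C[h]\big(|t_0|^{1/2}|x|^{s-2}+|t_0|^{1/4}|x|^{s-1}\big)\le C[h]|x|^s$.
* Since $|\mathcal VW|\le C\Theta d^{s-2}$ and $s>2$, the potential term is at most $C\Theta|t_0|^{1/2}|x|^{s-2}\le C\Theta K_0^{-2}|x|^s$.

Hence $\Theta\le C_{K_0}[h]+CK_0^{-2}\Theta$. For large $K_0$ this gives $\Theta\le C[h]$, uniformly in $t_1$. Duhamel's formula then gives continuity up to $t=0$.

For the radial statement, replace $X$ by its radial subspace. ∎

We say that $\mathcal PZ=\sum\partial^\alpha h_\alpha$ holds *in the Neumann sense* in $\Omega$ if
$$\frac d{dt}\int_\Omega Z\psi+\int_\Omega MZ\,\Delta^2\psi=\sum_\alpha(-1)^{|\alpha|}\int_\Omega h_\alpha\,\partial^\alpha\psi$$
for all $\psi\in C^\infty(\overline\Omega)$ with $\partial_n\psi=\partial_n\Delta\psi=0$.

**Lemma 10.** *Let $T\le1$, and let $h_\alpha$, $|\alpha|\le3$, be bounded. Then this problem has a solution $Z\in C(\overline\Omega\times[-T,0];E)$, linear in $h$, with*
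$$Z(\cdot,-T)=0,\qquad \|Z\|_\infty\le CT^{1/8}\max_\alpha\|h_\alpha\|_\infty .$$

*Proof.* With these boundary conditions, $-M\Delta^2$ generates an analytic semigroup $\mathcal S_t$ on $L^p$, $1<p<\infty$, whose generator has domain in $W^{4,p}$. To see this, diagonalize $M$ and apply [L, Chapter 3]. By interpolation, for $t\le1$ and $|\alpha|\le3$,
$$\|\partial^\alpha\mathcal S_t\|_{L^{6/5}\to L^{6/5}}\le Ct^{-3/4},\qquad \|\mathcal S_t\|_{L^6\to C(\overline\Omega)}\le Ct^{-1/8}.$$
So $(\partial^\alpha\mathcal S_t)^*=\mathcal S_{t/2}(\partial^\alpha\mathcal S_{t/2})^*$ maps $L^6$ to $C(\overline\Omega)$ with norm at most $Ct^{-7/8}$. The required solution is
$$Z(t)=\sum_\alpha(-1)^{|\alpha|}\int_{-T}^t(\partial^\alpha\mathcal S_{t-t'})^*h_\alpha(t')\,dt' .\qquad∎$$

### 4.2. Gluing

Let $B_j=B(0,jr_0)$, with $r_0<1$ and $B_4\subset\Omega$. Choose radial cutoffs $\chi_1\in C_c^\infty(B_1)$ and $\chi_2\in C_c^\infty(B_3)$ with values in $[0,1]$, equal to one on $B_{1/2}$ and $B_2$ respectively. Put $\bar U=\bar u-u^\circ$. We look for a solution
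$$U=\chi_2(U_*+W)+(1-\chi_2)\bar U+(1-\chi_1)Z . \tag{4.5}$$
Here $W$ is continuous on $\mathbb R^3\times[-T,0]$, $Z$ is continuous on $\overline\Omega\times[-T,0]$, and
$$\max\big(\|W\|_s,\ T^{-1/16}\|Z\|_\infty\big)\le1 . \tag{4.6}$$

Take $r_0$ small, and then $T\le r_0^4$ small. Since $s>2$ and $U_*^1\ge cd^2$, (4.6) has two consequences.

* In $B_2$ we have $|U-U_*|\le2d^s\le U_*^1/2$, and $u_2,\dots,u_N\ge c$.
* Outside $B_{1/2}$, the vector $u^\circ+U$ stays in a compact convex subset of $\Sigma$. This subset depends on $r_0$ but not on $T$.

Define
$$\mathcal N=\mathbf 1_{B_2}\big[M\mathcal F(U)-\vartheta(\log U_*^1)Me_1-\mathcal VW\big],\qquad \Xi=\vartheta(\log U_*^1)Me_1+\mathcal VW+\mathcal N .$$
Thus $\Xi=M\mathcal F(U)$ in $B_2$. Consider the system
$$\mathcal PW-\Delta(\mathcal VW)=\Delta\mathcal N+[\mathcal P,\chi_1]Z\quad\text{in }\mathbb R^3, \tag{4.7}$$
$$\mathcal PZ=\Delta\big(M\mathcal F(U)-\chi_2\Xi\big)+[\Delta,\chi_2]\Xi-[\mathcal P,\chi_2](U_*+W-\bar U)\quad\text{in }\Omega, \tag{4.8}$$
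with (4.8) understood in the Neumann sense.

Each commutator has the form $\sum_{|\alpha|\le3}\partial^\alpha(c_\alpha\,\cdot)$, with smooth $c_\alpha$ supported in $\operatorname{supp}\nabla\chi_i$. Given $(W,Z)$ satisfying (4.6), we can therefore define a new pair by applying Lemmas 9 and 10 to the two right-hand sides. In Lemma 9 we extend the source by zero to $t<-T$.

In $B_2$, with $\omega=(U^1-U_*^1)/U_*^1=O(d^{s-2})$,
$$\mathcal N=\vartheta\big(\log(1+\omega)-\omega\big)Me_1+M\mathcal G(U)+(1-\chi_1)\mathcal VZ .$$
We estimate the three terms in the norm $\|\cdot\|_{s-2}$. Lipschitz constants refer to the norm in (4.6).

* The first term has size and Lipschitz constant at most $Cr_0^{s-2}$.
* The second has size at most $Cr_0^{4-s}|\log r_0|$ and Lipschitz constant at most $Cr_0^2$.
* The third has size and Lipschitz constant at most $C_{r_0}T^{1/16}$.

The last bound also holds for the source $[\mathcal P,\chi_1]Z$ in the norm $[\,\cdot\,]$. By Lemma 9, the new $W$ has norm and Lipschitz constant at most $Cr_0^{s-2}+C_{r_0}T^{1/16}$, where $C$ is independent of $r_0$.

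The right side of (4.8) has the form $\sum\partial^\alpha h_\alpha$ with all $h_\alpha$ vanishing in $B_2$. In the sup norm, these $h_\alpha$ have size and Lipschitz constant at most $C_{r_0}$. By Lemma 10, the new $Z$ has size and Lipschitz constant at most $C_{r_0}T^{1/16}$ in the norm $T^{-1/16}\|\cdot\|_\infty$.

So for small $r_0$, and then small $T$, the map is a contraction of the ball (4.6). Let $(W,Z)$ be its fixed point. If $\Omega$ is a ball centred at $0$, the whole construction can be carried out with radial functions.

### 4.3. Conclusion

By (4.7),
$$\mathcal P(U_*+W)=\Delta\Xi+[\mathcal P,\chi_1]Z .$$
We have $\chi_2=1$ on the support of $\chi_1$, and $\mathcal PZ=0$ in $B_2$. Applying $\mathcal P$ to (4.5), the two terms $[\mathcal P,\chi_1]Z$ cancel, and (4.8) gives
$$\mathcal PU=\chi_2\Delta\Xi+[\mathcal P,\chi_2](U_*+W-\bar U)+\mathcal PZ=M\Delta\mathcal F(U)$$
in the Neumann sense.

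On $(-1,-T]$, the function $W$ solves a homogeneous linear parabolic system with smooth coefficients. So $W(\cdot,-T)$ is smooth. Since $Z(\cdot,-T)=0$, the datum $U(\cdot,-T)$ is smooth and equals $\bar U$ outside $B_3$. In particular, it satisfies the boundary compatibility conditions of every order.

For each $t_1<0$, the function $u=u^\circ+U$ maps $\overline\Omega\times[-T,t_1]$ into a compact subset of $\Sigma$, where the nonlinearity is smooth. Testing with Neumann eigenfunctions shows that $U$ is a continuous mild solution of the semilinear problem (4.1). By standard parabolic regularity it is smooth on $\overline\Omega\times[-T,0)$.

Finally, the two consequences of (4.6), together with $cd^2\le U_*^1\le Cd^2$, give
$$cd^2\le u_1\le Cd^2,\qquad u_2,\dots,u_N\ge c\qquad\text{on }\overline\Omega\times[-T,0].$$
After shifting time by $T$, this is (1.3). ∎
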